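# Minimal spheres of area 4π: a proof by the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Rosenberg proved that a complete 3-manifold with sectional curvature $0\le K\le1$ that contains an embedded minimal sphere of area $4\pi$ is the unit 3-sphere or a quotient of $\mathbb S^2\times\mathbb R$. We give a short proof based on one application of the divergence theorem to the Einstein tensor. The same argument applies to totally geodesic unit hyperspheres in every dimension $n\ge 3$, and also gives their rigidity theorem for hyperbolic cusps.

## 1. Introduction

Ambient manifolds are smooth and connected, $K$ denotes sectional curvature, and $\mathbb S^n$ is the unit sphere.

**Theorem 1** (Mazet–Rosenberg [MR]). *Let $M$ be a complete Riemannian 3-manifold with $0\le K\le 1$ that contains an embedded minimal sphere $\Sigma$ of area $4\pi$. Then $M$ is isometric to $\mathbb S^3$ or to a quotient of $\mathbb S^2\times\mathbb R$.*

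**Previous work.** Theorem 1 is the analogue of a theorem of Calabi on simple closed geodesics of length $2\pi$; see [AH]. The simplest earlier proof I know is the original one. It studies
$$F(t)=\int_{\Sigma_t}(1+H^2)-4\pi$$
on the surfaces $\Sigma_t$ parallel to $\Sigma$, which have mean curvature $H$ and unit normal $\nu$. Its core has four steps.

1. Gauss–Bonnet on each $\Sigma_t$ bounds the failure of umbilicity by $F$.
2. An estimate for $F'$ and Gronwall's lemma give $F\equiv0$. This yields umbilicity, and then $H(\operatorname{Ric}(\nu,\nu)-2)=0$.
3. An open-and-closed argument shows that if $H>0$ somewhere on $\Sigma_t$, then $H>0$ on all of $\Sigma_t$.
4. A transition from $H=0$ to $H>0$ at a positive time is excluded.

Mazet [M] later treated higher dimensions, assuming $K\le1$ and an instability condition that excludes the product case. His proof follows the same functional along ancient mean curvature flows.

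**What is new.** We keep the opening of [MR], which is Gauss–Bonnet on $\Sigma$, and we also recover $M$ from the normal exponential map. We replace all four steps above by one integral identity with nonnegative terms, followed by a one-line pointwise argument. There is no functional to differentiate, no Gronwall lemma, no umbilicity step, and no use of Gauss–Bonnet on the parallel surfaces. Only textbook facts are quoted.

The identity itself is not claimed as new. In dimension three it also follows from Gauss–Bonnet and the total curvature formula that Ghomi and Spruck [GS] use for *strictly* convex boundaries. The semidefiniteness of a shifted Einstein tensor is used by Ghomi [G] for a different problem. Here the principal curvatures may vanish, and the new observation is that the identity still leaves only two possibilities, by the chain of implications (5) below.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two further applications.

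## 2. The identity

Let $\Sigma$ be a closed surface with unit normal $N$ in a complete 3-manifold $(M,g)$, and put $\Phi(p,t)=\exp_p(tN(p))$. Let $I$ be the largest open interval containing $0$ such that $\Phi$ is an immersion on $\Sigma\times I$. We work on $\Sigma\times I$ with the metric $\Phi^*g=dt^2+g_t$.

Write $\nu=\partial_t$ and $\Sigma_t=\Sigma\times\{t\}$. The shape operator $S=-\nabla\nu$ of $\Sigma_t$ satisfies the Riccati equation
$$\nabla_\nu S=S^2+R(\cdot,\nu)\nu. \tag{1}$$
At any given point, let $e_1,e_2$ be orthonormal eigenvectors of $S$ with eigenvalues $\kappa_1,\kappa_2$, and put $K_i=K(e_i,\nu)$.

For a constant $k$, consider the shifted Einstein tensor
$$E=\operatorname{Ric}-\tfrac12\operatorname{scal}\,g+k\,g .$$
The contracted Bianchi identity says that $\operatorname{div}E=0$. In dimension three, $E(v,v)=k-K(v^\perp)$ for every unit vector $v$. Since $\nabla_\nu\nu=0$,
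$$\operatorname{div}(E\nu)=\sum_i E(e_i,\nabla_{e_i}\nu)=-\kappa_1(k-K_2)-\kappa_2(k-K_1).$$
In particular the right side is a smooth function. If $K(T\Sigma)\equiv k$, then $E\nu$ has no flux through $\Sigma_0$. The divergence theorem then gives, for every positive $\tau\in I$,
$$\int_{\Sigma_\tau}\big(k-K(T\Sigma_\tau)\big)+\int_{\Sigma\times[0,\tau]}\big(\kappa_1(k-K_2)+\kappa_2(k-K_1)\big)=0. \tag{2}$$

## 3. Proof of Theorem 1

The sphere $\Sigma$ is simply connected, so it has a unit normal $N$. By Gauss–Bonnet, the Gauss equation and minimality,
$$4\pi=\int_\Sigma\big(K(T\Sigma)-\tfrac12|S|^2\big)\le\operatorname{area}\Sigma=4\pi .$$
Hence $S=0$ and $K(T\Sigma)=1$ on $\Sigma$. So $(\Sigma,g_0)$ is isometric to $\mathbb S^2$, and (2) holds with $k=1$.

**The normal curvatures are all 0 or all 1.** Let $e\perp\nu$ be a parallel unit field along a normal geodesic, and put $h(t)=\langle Se,e\rangle$. Then $h(0)=0$, and (1) gives
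$$h'=|Se|^2+K(e,\nu)\ge0 .$$
Thus $h(t)\ge0$ for $t>0$. If $h(t)=0$, then $h$ vanishes on $[0,t]$, so $h'(t)=0$. Therefore, at every point with $t>0$,
$$\kappa_i\ge0,\qquad\text{and}\qquad \kappa_i=0\ \Rightarrow\ K_i=0. \tag{3}$$
Since $K\le 1$, every term in (2) is now nonnegative. So at every point with $t>0$,
$$\kappa_1(1-K_2)=\kappa_2(1-K_1)=0. \tag{4}$$
Using (4) and (3) alternately, we get
$$K_1<1\ \Rightarrow\ \kappa_2=0\ \Rightarrow\ K_2=0\ \Rightarrow\ \kappa_1=0\ \Rightarrow\ K_1=0, \tag{5}$$
and likewise with the indices exchanged. Hence $\operatorname{Ric}(\nu,\nu)=K_1+K_2$ takes only the values $0$ and $2$ for $t>0$. Reversing $N$ gives the same for $t<0$. By continuity, $\operatorname{Ric}(\nu,\nu)$ is a constant $2c$ on $\Sigma\times I$, with $c\in\{0,1\}$. Since $0\le K\le1$, this forces $R(\cdot,\nu)\nu=c\operatorname{Id}$ on $\nu^\perp$.

**Identification of $M$.** For $v\in T\Sigma$, the Jacobi field $J(t)=d\Phi_{(p,t)}(v)$ satisfies $J''+cJ=0$, $J(0)=v$ and $J'(0)=0$. Hence
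$$\Phi^*g=dt^2+\cos^2(ct)\,g_0\qquad\text{on }\Sigma\times I .$$
By maximality of $I$, the form $\Phi^*g$ degenerates at any finite endpoint of $I$. So $I=\mathbb R$ if $c=0$, and $I=(-\pi/2,\pi/2)$ if $c=1$.

If $c=0$, then $\Phi:\mathbb S^2\times\mathbb R\to M$ is a local isometry with complete domain. It is therefore a Riemannian covering, and $M$ is a quotient of $\mathbb S^2\times\mathbb R$.

If $c=1$, then $\Sigma\times I$ is $\mathbb S^3$ without its two poles. Its image is dense in $M$, because a shortest geodesic from $\Sigma$ to a point of $M$ is normal to $\Sigma$ and cannot run past the focal point at distance $\pi/2$. So $K\equiv1$ on $M$, and $M=\mathbb S^3/\Gamma$ for a group $\Gamma$ of isometries acting freely.

The totally geodesic sphere $\Sigma$ lifts to a great sphere $\tilde\Sigma$, which projects injectively to $M$ because $\Sigma$ is embedded. Let $\gamma\in\Gamma$. Any two great spheres meet, so $x=\gamma y$ for some $x,y\in\tilde\Sigma$. Injectivity gives $x=y$, and freeness gives $\gamma=1$. Hence $M=\mathbb S^3$. ∎

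## 4. Two further applications

### Higher dimensions

**Theorem 2.** *Let $M^n$, $n\ge3$, be complete with $0\le K\le1$. Suppose that $M$ contains an embedded totally geodesic hypersurface $\Sigma$ isometric to $\mathbb S^{n-1}$. Then $M$ is isometric to $\mathbb S^n$ or to a quotient of $\mathbb S^{n-1}\times\mathbb R$.*

When $\Sigma$ is unstable, this follows from [M, Corollary 1], which needs no lower curvature bound. I do not know an earlier reference for the stable case with $n\ge4$.

*Proof.* Define $E$ as in Section 2, with $k=\binom{n-1}{2}$. For a unit vector $v$ and an orthonormal basis $(f_a)$ of $v^\perp$,
$$E(v,v)=\sum_{a<b}\big(1-K(f_a,f_b)\big)\ge0 .$$
By the Gauss equation, $E(\nu,\nu)=0$ on $\Sigma$. So the divergence theorem gives
$$\int_{\Sigma_\tau}E(\nu,\nu)+\int_{\Sigma\times[0,\tau]}\sum_{i=1}^{n-1}\kappa_i\,E(e_i,e_i)=0 .$$
Statement (3) holds as before, and $E(e_i,e_i)\ge1-K_j\ge 0$ for $j\ne i$. Hence $\kappa_i(1-K_j)=0$ whenever $i\ne j$ and $t>0$. Applying (5) to each pair of indices shows that $\operatorname{Ric}(\nu,\nu)\in\{0,n-1\}$. The rest of Section 3 applies with only the dimension changed. ∎

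### Hyperbolic cusps

Here mean curvature is the average of the principal curvatures.

**Theorem 3** (Mazet–Rosenberg [MR]). *Let $M$ be a complete 3-manifold with $K\le-1$, and let $\Sigma\subset M$ be an embedded torus of constant mean curvature $1$. Then $\Sigma$ separates $M$, and its mean convex side is isometric to the cusp $C=\Sigma\times[0,\infty)$ with metric $dt^2+e^{-2t}g_0$, where $g_0$ is flat.*

*Proof.* Let $N$ be the mean curvature vector. On $\Sigma$ we have $\kappa_1\kappa_2\le1$, while Gauss–Bonnet gives $\int_\Sigma(K(T\Sigma)+\kappa_1\kappa_2)=0$. So $S=\operatorname{Id}$ and $K(T\Sigma)=-1$ on $\Sigma$, and $g_0$ is flat.

Suppose that $S$ is positive definite on $\Sigma\times[0,\tau]$. Then (2) with $k=-1$ gives $K_1=K_2=-1$ there. Since $K\le-1$, this means $R(\cdot,\nu)\nu=-\operatorname{Id}$, and (1) gives $S=\operatorname{Id}$ on $\Sigma\times[0,\tau]$. Thus there is no first time at which $S$ ceases to be positive definite. It follows that $g_t=e^{-2t}g_0$ for $t\ge 0$ and that $[0,\infty)\subset I$.

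So $\Phi:C\to M$ is a local isometry. It remains to show that it is a proper embedding. On $C$ the function $t$ is proper, $\operatorname{Hess}t=dt^2-\Phi^*g$, and $\Delta t=-2$.

*(a) The interior of $C$ is mapped into $M\setminus\Sigma$.* Otherwise $P=\Phi^{-1}(\Sigma)\cap\{t>0\}$ is a nonempty surface whose mean curvature vector $\eta$ has length one. It is closed in $C$, because $\Sigma$ has a tubular neighbourhood. With $w=\langle\eta,\nu\rangle$,
$$\Delta_Pt=\operatorname{tr}_P\operatorname{Hess}t+2w=-(1-w)^2\le0 .$$
The function $t$ attains a minimum $a>0$ on $P$. By the strong maximum principle it is constant on a component of $P$, and this component must be $\Sigma_a$. Then $\Phi:\Sigma_a\to\Sigma$ is a Riemannian covering. This is impossible, since $\Sigma_a$ has smaller area than $\Sigma$.

*(b) $\Phi$ is injective on $C$.* The pairs $x\neq y$ with $\Phi(x)=\Phi(y)$ form a closed subset of $C\times C$, since $\Phi$ is locally injective. If this set is nonempty, choose a pair minimizing $t(x)+t(y)$. By (a) and the embeddedness of $\Sigma$, both points are interior. Let $\Psi_x,\Psi_y$ be the corresponding local inverses of $\Phi$. Then $t\circ\Psi_x+t\circ\Psi_y$ has a local minimum at $\Phi(x)$, although its Laplacian is $-4$. This is a contradiction.

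*(c) $\Phi$ is proper on $C$.* A path starting at $\Phi(p,t)$ of length less than $t$ lifts to the interior of $C$, so it misses $\Sigma$ by (a). Hence $\operatorname{dist}(\Phi(p,t),\Sigma)\ge t$.

Thus $\Phi(C)$ is a closed domain isometric to $C$, with boundary $\Sigma$ and inward normal $N$. In particular $\Sigma$ separates $M$. ∎

## References

[AH] L. Andersson and R. Howard, *Comparison and rigidity theorems in semi-Riemannian geometry*, Comm. Anal. Geom. 6 (1998), 819–877.

[G] M. Ghomi, *Convexity of hypersurfaces in Riemannian manifolds*, arXiv:2612.11645.

[GS] M. Ghomi and J. Spruck, *Rigidity of nonpositively curved manifolds with convex boundary*, arXiv:2210.05588.

[M] L. Mazet, *Rigidity of Riemannian manifolds containing an equator*, arXiv:2010.01994.

[MR] L. Mazet and H. Rosenberg, *On minimal spheres of area $4\pi$ and rigidity*, Comment. Math. Helv. 89 (2014), 921–928; arXiv:1208.6151.
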